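\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Pulse stabilization and its breakdown in time dependent\\ randomly layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pulse of duration $\ep^2$ in a layered medium whose wave speed has random fluctuations of size $\ep$, with correlation time $\ep^\alpha$ and correlation length $\ep^\beta$. Borcea and S{\o}lna showed that the transmitted pulse has a deterministic limiting shape when one exponent equals $2$ and the other is at most $1$. We determine the wave front for all $(\alpha,\beta)\in[0,2]^2$, under optimal mixing conditions. Away from the point $(2,2)$ the pulse stabilizes. Ergodicity is enough if $\min(\alpha,\beta)\le1$. Otherwise it suffices that the strong mixing coefficient be $o(r^{-d})$, with $d=(\min(\alpha,\beta)-1)/(1+|\alpha-\beta|)$, and $O(r^{-d})$ does not suffice. At $\alpha=\beta=2$, when the mixing coefficient is integrable, the front converges to the solution of an integral equation driven by a Brownian flow. The limiting shape is deterministic if and only if an explicit integral of the autocorrelation vanishes.
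\end{abstract}

\section{Introduction}
We consider a plane acoustic pulse that enters a layered medium at normal incidence. The wave speed fluctuates randomly in the range $z$ and in the time $t$. The regime is weakly heterogeneous: the pulse lasts a time $\ep^2$, the fluctuations have size $\ep$, and the distance traveled is of order one. The medium varies on the scales $\ep^\alpha$ in time and $\ep^\beta$ in range, with $\alpha,\beta\in[0,2]$. The question is whether the transmitted pulse has a predictable shape as $\ep\to0$, and what describes it when it does not.

In time independent media the shape is predictable and only the arrival time is random. This is the pulse stabilization discovered by O'Doherty and Anstey \cite{ODA} and established in \cite{BPW,CF}; see \cite[Chapter 8]{FGPS}. The time dependent problem was formulated in the above scaling by Borcea and S{\o}lna \cite{BS}, and theirs is the closest earlier work. Their main result \cite[Theorem 3.2]{BS} gives stabilization on the two segments $\{\alpha\le1,\ \beta=2\}$ and $\{\alpha=2,\ \beta\le1\}$, under conditions derived from $\phi$-mixing with a polynomial rate of exponent larger than $2$. An extension to $\alpha<2$, respectively $\beta<2$, is announced there in a footnote, but we know of no published proof. For $\alpha=\beta=2$ they obtain a random integral equation, and find its limit for media in uniform translation.

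The main result of this paper is a description of the wave front on the whole square of exponents. We prove stabilization at every point except $(2,2)$, and we find the exact rate of strong mixing that guarantees it. On the two segments of \cite{BS} the shape of the pulse requires no mixing at all. At the point $(2,2)$, which we call critical, different parts of the pulse see different media. Their travel times converge to a Brownian flow of diffeomorphisms, which compresses and stretches the pulse while backscattering acts on it. We identify the limit and characterize the media in which it is deterministic. If the correlations decay integrably in all directions, this happens only when the limiting arrival time is not random either.

Other studies of time dependent random media concern different settings or observables. Media that vary only in time are treated in \cite{CCPS,Gar}, the mean field in one dimensional space-time disorder in \cite{SRCP}, time reversal in changing layered media in \cite{AFGN}, and moving media with correlation length much larger than the wavelength in \cite{BGS}.

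We use the time domain method of \cite{BPW,FGPS,BS}. Diffusion limits of random differential equations and of their flows are classical \cite{Kha,PK,KP,Kun}, and our decoupling argument is a form of the perturbed test function method \cite{Kus}. We give it in full because we assume only an integrable strong mixing coefficient and two derivatives. To avoid a third derivative we average over starting points, in the spirit of \cite{CDL}. The mixing thresholds are the counterparts of those in the Marcinkiewicz--Zygmund law \cite{Ber,Rio} and in the central limit theorem \cite{Ibr,DMR} for bounded mixing sequences.

Section \ref{s:form} contains the model and the assumptions. The results are stated and interpreted in section \ref{s:res} and proved in section \ref{s:proof}, and section \ref{s:sum} is a summary. The analysis of the travel times and the counterexamples are in the appendices.

\section{Formulation of the problem}\label{s:form}
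We use the scaled model of \cite{BS}, with unit density and unit reference speed:
\begin{equation}\label{wave}
\partial_tu+\partial_zp=0,\qquad n_\ep^2\,\partial_tp+\partial_zu=0,\qquad
n_\ep(t,z)=1+\ep\mu\Big(\frac t{\ep^\alpha},\frac z{\ep^\beta}\Big),\qquad z>0.
\end{equation}
The right and left going waves are
\[
A_\ep=n_\ep^{1/2}p+n_\ep^{-1/2}u,\qquad B_\ep=-n_\ep^{1/2}p+n_\ep^{-1/2}u .
\]
They vanish for $t\le0$, and $A_\ep(t,0)=f(t/\ep^2)$. The pulse $f\in C^1(\R)$ is not identically zero and is supported in $[0,S]$. The length $S$ of the observation window and the final range $T$ can be taken arbitrarily large. Under the assumptions below this linear hyperbolic problem has a unique $C^1$ solution for small $\ep$. Since the speed of propagation is finite, truncating the medium at a large range, as in \cite{BS}, does not affect the quantities that we study.

\subsection{The asymptotic regime}
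Let $(\alpha,\beta)\in[0,2]^2$, $\gamma=\max(\alpha,\beta)$ and $\la=\min(\alpha,\beta)$, and set
\begin{equation}\label{param}
N=\ep^{-\gamma},\qquad \delta=\ep^{\gamma-\la},\qquad \eta=\ep\delta,\qquad d=\frac{\la-1}{1+\gamma-\la}.
\end{equation}
Then $N=\eta^{-1-d}$. We have $d=1$ at the critical point and $d<1$ elsewhere. We also let
\[
(e_1,e_2)=\lim_{\ep\to0}(\ep^{2-\alpha},\ep^{2-\beta})\in\{0,1\}^2 .
\]
In the plane of the arguments of $\mu$ we use the coordinates
\[
\Pi(x,y)=(\delta x+y,\,x)\ \text{ if }\alpha\le\beta,\qquad \Pi(x,y)=(x,\,\delta x+y)\ \text{ if }\alpha>\beta .
\]
Since $\Pi(N\tau,0)=(\tau\ep^{-\alpha},\tau\ep^{-\beta})$, the unperturbed front moves along the axis $y=0$.

\subsection{Random model of the fluctuations}\label{s:model}
Throughout the paper $\mu$ is a stationary, mean zero, $C^2$ random field on $\R^2$, bounded together with its first two derivatives by a deterministic constant. Its autocorrelation $\Phi(t,z)=\EE[\mu(t,z)\mu(0,0)]$ has four bounded continuous derivatives.

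We also assume throughout that $\mu$ is ergodic under the translations in a group $\GG$. This group is $\R(1,1)$ if $\alpha=\beta$, it is $\R(0,1)$ if $0=\alpha<\beta$, it is $\R(1,0)$ if $0=\beta<\alpha$, and it is $\R^2$ in all other cases.

When mixing is needed, it is needed only in strips around the path of the front. Fix any $\ep_o>0$ and define
\begin{equation}\label{mix}
\mm_R(r)=\sup_{0<\ep\le\ep_o}\ \sup_{E,E'}\big|\PP(E\cap E')-\PP(E)\PP(E')\big|,
\end{equation}
where the events $E$ and $E'$ are determined by the values of $\mu\circ\Pi$ on $\{x\le0,\ |y|\le R\}$ and on $\{x\ge r,\ |y|\le R\}$, respectively. The two conditions that we use are
\begin{gather}
\mm_R(r)=o(r^{-d})\ \text{ as }r\to\infty,\quad\text{for every }R,\tag{M1}\label{M1}\\
\int_0^\infty\mm_R(r)\,dr<\infty\quad\text{for every }R.\tag{M2}\label{M2}
\end{gather}
Since $\mm_R$ is nonincreasing, \eqref{M2} gives $\mm_R(r)=o(1/r)$, and hence \eqref{M1}. If $\la>0$ and every $\mm_R$ tends to zero, the ergodicity assumption holds automatically. The $\phi$-mixing hypothesis of \cite{BS} implies all our assumptions in the regimes considered there.

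\section{Statement of results}\label{s:res}
\subsection{The wave front and the random travel time}
For $s\in\R$, the \emph{ray} $s$ is the right going characteristic $z\mapsto t_\ep(z,s)$ defined by $\partial_zt_\ep=n_\ep(t_\ep,z)$ and $t_\ep(0,s)=\ep^2s$. Its delay at range $\tau$, and its lag behind the ray $0$, are
\[
\varphi_\ep(\tau,s)=\frac{t_\ep(\tau,s)-\tau}{\ep^2},\qquad w_\ep(\tau,s)=\varphi_\ep(\tau,s)-\varphi_\ep(\tau,0).
\]
Both are increasing in $s$. We observe the right going wave in three ways:
\[
a_\ep(\tau,s)=A_\ep(t_\ep(\tau,s),\tau),\quad
\tilde a_\ep(\tau,\theta)=A_\ep(t_\ep(\tau,0)+\ep^2\theta,\tau),\quad
\cA_\ep(\tau,\theta)=A_\ep(\tau+\ep^2\theta,\tau).
\]
The first is the wave front of \cite{BS}. The second is the signal recorded by a receiver that is triggered by the ray $0$, and the third is the signal in a deterministic window. All functions of two variables are given the topology of locally uniform convergence.

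The next two lemmas, proved in appendices \ref{a:rigid} and \ref{a:flow}, describe the rays.

\begin{lemma}\label{l:rigid}
Let $(\alpha,\beta)\ne(2,2)$, and assume \eqref{M1} if $\la>1$. Then $w_\ep(\tau,s)\to s$ and $\ep^{2-\la}\varphi_\ep(\tau,s)\to0$ in probability, uniformly on $[0,T]\times[0,S]$.
\end{lemma}

When $\gamma=2$ and \eqref{M2} holds, we define
\begin{equation}\label{Gam}
\Gamma(\theta)=\int_{\R}\Phi\big(e_1(r+\theta),e_2r\big)\,dr,\qquad h=e_1\int_0^\infty\Phi_t(e_1r,e_2r)\,dr .
\end{equation}
We show in appendix \ref{a:flow} that $\Gamma$ is even and positive definite, with four bounded continuous derivatives. Let $W$ be the centered Gaussian field with covariance $\EE[W(\tau,\theta)W(\tau',\theta')]=\min(\tau,\tau')\Gamma(\theta-\theta')$. By \cite[sections 4.5--4.6]{Kun}, for such $\Gamma$ the It\^o equation
\begin{equation}\label{flow}
d\varphi(\tau,s)=h\,d\tau+W(d\tau,\varphi(\tau,s)),\qquad\varphi(0,s)=s,
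\end{equation}
defines a flow of increasing $C^1$ diffeomorphisms of $\R$. The derivative $\partial_s\varphi$ is jointly continuous and solves the differentiated equation.

\begin{lemma}\label{l:flow}
Let $\gamma=2$ and assume \eqref{M2}. Then $\varphi_\ep\to\varphi$ in distribution in $C([0,\infty)\times\R)$.
\end{lemma}

\subsection{Pulse stabilization and the critical regime}
Backscattering enters through the even kernel
\begin{equation}\label{Psi}
\Psi(r)=\big(e_1\Phi_{tt}-e_2\Phi_{zz}\big)(-e_1r,e_2r).
\end{equation}

\begin{theorem}\label{t:stab}
Let $(\alpha,\beta)\in[0,2]^2\setminus\{(2,2)\}$, and assume \eqref{M1} if $\min(\alpha,\beta)>1$. Then $a_\ep$ and $\tilde a_\ep$ converge in probability in $C([0,T]\times[0,S])$ to the deterministic solution $\bar a$ of
\begin{equation}\label{abar}
\partial_\tau\bar a(\tau,s)=-\frac18\int_0^s\Psi\Big(\frac{s-s'}2\Big)\bar a(\tau,s')\,ds',\qquad\bar a(0,s)=f(s).
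\end{equation}
\end{theorem}

\begin{theorem}\label{t:crit}
Let $\max(\alpha,\beta)=2$, the case $\alpha=\beta=2$ included, and assume \eqref{M2}. Then $(\varphi_\ep,a_\ep,\cA_\ep)$ converges in distribution in $C([0,\infty)\times\R)^3$ to $(\varphi,a,\cA)$. Here $a$ vanishes for $s\le0$ and solves
\begin{equation}\label{alim}
\partial_\tau a(\tau,s)=-\frac18\int_0^s\Psi\Big(\frac{\varphi(\tau,s)-\varphi(\tau,s')}2\Big)a(\tau,s')\,\partial_s\varphi(\tau,s')\,ds',\qquad a(0,s)=f(s),
\end{equation}
and $\cA$ is defined by $\cA(\tau,\varphi(\tau,s))=a(\tau,s)$.
\end{theorem}

At the critical point, stabilization is decided by the number
\[
\kappa=-\Gamma''(0)=-\int_\R\Phi_{tt}(r,r)\,dr\ge0 .
\]

\begin{theorem}\label{t:iff}
Let $\alpha=\beta=2$ and assume \eqref{M2}.

(i) If $\kappa=0$, then $\cA(\tau,\theta)=\bar a(\tau,\theta-\varphi(\tau,0))$, with $\bar a$ extended by zero to $s<0$. If $\kappa>0$, then there is no $\tau>0$ for which $\cA(\tau,\cdot)$ is almost surely a random translate of a deterministic function.

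(ii) The limit $a$ is deterministic on $[0,T]\times[0,\infty)$ if and only if $\kappa=0$ or $\Psi\equiv0$.
\end{theorem}

The last theorem, proved in appendix \ref{a:sharp}, shows that the mixing rates cannot be relaxed.

\begin{theorem}\label{t:sharp}
(i) Let $\min(\alpha,\beta)>1$ and $(\alpha,\beta)\ne(2,2)$. There are a medium with $\mm_R(r)=O(r^{-d})$ for all $R$ and a sequence $\ep_k\to0$ with the following property. For every small enough $\tau>0$, the pulse $\tilde a_{\ep_k}(\tau,\cdot)$ has no deterministic limit in probability in $C[0,S]$. If $\gamma=2$, then also $a_{\ep_k}$ does not converge in probability to $\bar a$.

(ii) Let $\alpha=\beta=2$, and let $\mathfrak b$ be a bounded nonincreasing function that tends to zero and has $\int_0^\infty\mathfrak b=\infty$. There is a medium with $\mm_R\le C\mathfrak b$ for all $R$, for which $|\varphi_\ep(1,0)|\to\infty$ in probability.
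\end{theorem}

\subsection{Interpretation of the results}
\subsubsection{Noncritical media}
Equation \eqref{abar} is solved by
\[
\int_0^\infty\bar a(\tau,s)e^{i\omega s}ds=\exp\Big[-\frac\tau4\int_0^\infty\Psi(r)e^{2i\omega r}dr\Big]\int_0^\infty f(s)e^{i\omega s}ds,\qquad\operatorname{Im}\omega>0 .
\]
For $\alpha<2=\beta$ we have $\Psi(r)=-\Phi_{zz}(0,r)$, and for $\beta<2=\alpha$ we have $\Psi(r)=\Phi_{tt}(r,0)$. These are the attenuating and the amplifying kernels of \cite{BS}. In both cases $\Gamma$ is constant, so Theorem \ref{t:crit} says that the pulse is shifted by a Brownian motion, with drift $0$ or $-\Phi(0,0)$. If $\gamma<2$, then $\Psi\equiv0$ and the pulse keeps its shape.

The exponent $d$ has the following meaning. A portion of the medium that moves with the wave over $1/\eta$ correlation lengths dilates the pulse by a factor of order one. The path contains $N\eta=\eta^{-d}$ portions of this length, and mixing allows each of them to be coherent with probability about $\mm_R(1/\eta)$. Condition \eqref{M1} says that the expected number of coherent portions tends to zero.

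\subsubsection{Critical media}
Let $J=\partial_s\varphi$. Then $dJ=J\,\partial_\theta W(d\tau,\varphi)$, so for each $s$
\begin{equation}\label{J}
\log J(\tau,s)\ \text{ is Gaussian with mean $-\kappa\tau/2$ and variance $\kappa\tau$.}
\end{equation}
For a test function $\chi$ we have $\int\cA\chi\,d\theta=\int a\,\chi(\varphi)J\,ds$. The cross variation of $\varphi$ and $J$ vanishes because $\Gamma'(0)=0$. It\^o's formula then shows that $\cA$ is a weak solution of
\[
d\cA=\Big[\frac{\Gamma(0)}2\partial_\theta^2\cA-h\,\partial_\theta\cA-\frac14\int_0^\infty\Psi(r)\cA(\tau,\theta-2r)\,dr\Big]d\tau-\partial_\theta\cA\;W(d\tau,\theta).
\]
The noise is a rigid translation exactly when $\kappa=0$. If $|\Phi(P)|\le C(1+|P|)^{-c}$ for some $c>1$, then $\Gamma$ vanishes at infinity. In that case $\kappa=0$ is equivalent to $\Gamma(0)=0$, so a random arrival time always comes with a random shape.

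\subsection{Examples}
Suppose that $\alpha=\beta=2$ and $\Phi(t,z)=\Phi(z,t)$. Then $\Psi\equiv0$, so attenuation and amplification cancel, and $\cA(\tau,\varphi(\tau,s))=f(s)$. For a concrete medium, take the centered indicator function of a Poisson union of unit discs, and convolve it with a smooth, nonnegative, radial bump. Then \eqref{M2} holds, $\Gamma(0)>0$, and $\Gamma$ has compact support. In particular $\Gamma(\theta)<\Gamma(0)$ for $\theta\ne0$. The width $w=\varphi(\tau,S)-\varphi(\tau,0)$ is a positive martingale. Hence it converges as $\tau\to\infty$, and its quadratic variation $2\int_0^\infty[\Gamma(0)-\Gamma(w)]d\tau$ is finite. The limit must therefore be zero. This pulse keeps its height and almost surely shrinks to a point.

Next let $\alpha=\beta=2$ and $\mu(t,z)=\mu_o(z-vt)$, where $v\ne1$ and $\mu_o$ has a finite range of dependence and autocorrelation $\Phi_o$. Then $\Gamma=|1-v|^{-1}\int\Phi_o$ is constant, and the pulse stabilizes with $\Psi(r)=(v^2-1)\Phi_o''((1+v)r)$. For $|v|<1$ these are the kernel and the variance found in \cite[section 3.4]{BS}. Formula \eqref{Gam} gives in addition the drift $h=v\Phi_o(0)/(1-v)$, which does not appear there.

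\section{Proof of results}\label{s:proof}
We derive an integral equation for $a_\ep$, show that its solution depends continuously on the rays, and then average its kernel. Constants $C$, and those implied by $O(\cdot)$, are deterministic and independent of $\ep$ unless we say otherwise.

\subsection{The wave decomposition in the moving frame}
Let $\xi=z/\ep^2$ and $\theta=(t-z)/\ep^2$, and write $A,B$ for the two waves as functions of $(\xi,\theta)$. Then $n_\ep=1+\ep\nu$, where
\begin{equation}\label{nu}
\nu(\xi,\theta)=\mu\big(\ep^{2-\alpha}(\xi+\theta),\ep^{2-\beta}\xi\big).
\end{equation}
The operators $D_\pm=\ep^2(n_\ep\partial_t\pm\partial_z)$ become $D_+=\partial_\xi+\ep\nu\partial_\theta$ and $D_-=(2+\ep\nu)\partial_\theta-\partial_\xi$. Equations \eqref{wave} say that $n_\ep D_\pm p\pm D_\pm u=0$, and therefore
\begin{equation}\label{AB}
\begin{aligned}
D_+A&=-\frac{D_+n_\ep}{2n_\ep}B=-\frac\ep2\big[\nu_\xi+O(\ep)\big]B,\\
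D_-B&=-\frac{D_-n_\ep}{2n_\ep}A=\frac\ep2\big[\nu_\xi-2\nu_\theta+O(\ep)\big]A .
\end{aligned}
\end{equation}
The rays solve $d\theta/d\xi=\ep\nu$, and $A=B=0$ on and ahead of the ray $0$.

\subsection{The integral equation}
Let $P_\ep(\tau,s)=(t_\ep(\tau,s)\ep^{-\alpha},\tau\ep^{-\beta})$, and for $P\in\R^2$ define
\[
G(P,r)=(e_2\mu_z+e_1\mu_t)(P)\;(e_2\mu_z-e_1\mu_t)\big(P+(-e_1r,e_2r)\big).
\]
This function is bounded and Lipschitz, and $\EE G(P,r)=\Psi(r)$.

\begin{lemma}\label{l:int}
Fix $\Lambda>0$. For small $\ep$, on the event $\{\sup_{\tau\le2T}w_\ep(\tau,S)\le\Lambda\}$, we have $|a_\ep|+|\partial_\tau a_\ep|\le C$ on $[0,T]\times[0,S]$, and
\begin{equation}\label{inteq}
\partial_\tau a_\ep(\tau,s)=-\frac18\int_0^sG\Big(P_\ep(\tau,s),\frac{w_\ep(\tau,s)-w_\ep(\tau,s')}2\Big)a_\ep(\tau,s')\,w_\ep(\tau,ds')+o(1).
\end{equation}
The error is bounded by a deterministic quantity that tends to zero with $\ep$.
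\end{lemma}

\begin{proof}
Let $\cD$ be the set of points between the rays $0$ and $S$ with $\xi\ge0$ and $\xi+\theta\le\frac32T\ep^{-2}$. Between these rays $|\theta|\le S+C\ep\xi$. Thus, for small $\ep$, we have $\xi\le2T\ep^{-2}$ in $\cD$, and $\cD$ contains all the points between the rays with $0\le\xi\le T\ep^{-2}$.

The left going characteristic through $(\xi,\theta)\in\cD$, followed backward in time, is $r\mapsto(\xi+r,\theta^-(r))$, where $d\theta^-/dr=-2-\ep\nu$. Its lag behind the ray $0$ decreases at a rate of at least $1$. It therefore stays in $\cD$ until it meets that ray, at some $\bar r\le\Lambda$. By \eqref{AB},
\begin{equation}\label{B}
B(\xi,\theta)=\frac\ep2\int_0^{\bar r}\big\{[\nu_\xi-2\nu_\theta+O(\ep)]A\big\}(\xi+r,\theta^-(r))\,dr .
\end{equation}
Let $A^*(v)$ be the supremum of $|A|$ on $\cD\cap\{\xi+\theta\le v\}$. Then $|B(\xi,\theta)|\le C\ep A^*(\xi+\theta)$. Integrating \eqref{AB} along rays gives $A^*(v)\le\|f\|_\infty+C\ep^2\int_0^vA^*$. By Gronwall's inequality,
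\begin{equation}\label{apriori}
|A|\le C,\qquad|B|\le C\ep,\qquad|D_+A|\le C\ep^2\qquad\text{in }\cD .
\end{equation}

Let $(\xi,\psi(r))$ be the point at range $\xi$ of the ray through $(\xi+r,\theta^-(r))$. By \eqref{apriori}, the values of $A$ at these two points differ by $O(\ep^2)$. The flow of the rays from $\xi$ to $\xi+r$ has derivative $\exp(\ep\int\nu_\theta)=1+O(\ep)$, so $\psi'(r)=-2+O(\ep)$. Moreover, $\psi(0)=\theta$, and $\psi(\bar r)=\theta_o$ is the position of the ray $0$ at range $\xi$. We change variables in \eqref{B} by $\psi(r)=\theta-2r'$. Since $r'=r+O(\ep)$ and $\nabla\nu$ is Lipschitz, we obtain
\[
B(\xi,\theta)=\frac\ep2\int_0^{(\theta-\theta_o)/2}(\nu_\xi-2\nu_\theta)(\xi+r',\theta-2r')\,A(\xi,\theta-2r')\,dr'+O(\ep^2).
\]
Now $\partial_\tau a_\ep=\ep^{-2}D_+A$, while $\nu_\xi=e_2\mu_z+e_1\mu_t+o(1)$ and $\nu_\xi-2\nu_\theta=e_2\mu_z-e_1\mu_t+o(1)$. The substitution $\theta=\varphi_\ep(\tau,s)$, $\theta-2r'=\varphi_\ep(\tau,s')$ gives \eqref{inteq}.
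\end{proof}

\subsection{Stochastic averaging}
\subsubsection{The linear integral operators}
Let $\cM$ be the closed set of functions in $C([0,T]\times[0,S])$ that are nondecreasing in $s$. For $w\in\cM$ and a bounded continuous kernel $k(\tau,s,r)$, put
\[
\mathcal L[k,w]b\,(\tau,s)=-\frac18\int_0^\tau d\tau'\int_0^sk\Big(\tau',s,\frac{w(\tau',s)-w(\tau',s')}2\Big)b(\tau',s')\,w(\tau',ds').
\]
If $w(\tau,S)-w(\tau,0)\le\Lambda$ for all $\tau$, then
\begin{equation}\label{Lbound}
\|\mathcal L[k,w]b\,(\tau,\cdot)\|_\infty\le\Lambda\|k\|_\infty\int_0^\tau\|b(\tau',\cdot)\|_\infty\,d\tau' .
\end{equation}
Hence $b=f+\mathcal L[\Psi,w]b$ has a unique continuous solution, which we call $\mathsf a[w]$. Here and in the next lemma $f$ can be any continuous function.

\begin{lemma}\label{l:cont}
Let $w_j\to w$ in $\cM$, with $w_j(\tau,S)-w_j(\tau,0)\le\Lambda$. Let $k_j$ be continuous kernels, uniformly bounded and uniformly Lipschitz in $r$, such that
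\begin{equation}\label{defect}
\sup_{\tau\le T,\ s\le S,\ 0\le r\le\Lambda}\Big|\int_0^\tau[k_j(\tau',s,r)-\Psi(r)]\,d\tau'\Big|\to0 .
\end{equation}
If the $b_j$ are continuous and $b_j-f-\mathcal L[k_j,w_j]b_j\to0$ uniformly, then $b_j\to\mathsf a[w]$ uniformly. In particular, $\mathsf a$ is continuous on $\cM$.
\end{lemma}

\begin{proof}
Let $b=\mathsf a[w]$. By \eqref{Lbound} and Gronwall's inequality, it suffices to show that $\mathcal L[k_j,w_j]b\to\mathcal L[\Psi,w]b$ uniformly. The $w_j$ are equicontinuous, so the integrands are equicontinuous in $s'$. Replace the Stieltjes integrals by Riemann sums with nodes $\min(s_i,s)$, where $(s_i)$ is a fixed grid. Then freeze $\tau'$ in $w_j$, $w$ and $b$ on the cells of a second fixed grid. If the grids are fine, the errors are small uniformly in $j$, $\tau$ and $s$. In the resulting finite sums we can replace $w_j$ by $w$, with an error that tends to zero. The remaining difference is a fixed number of terms. Each is a bounded factor times the integral of $k_j(\cdot,s,r)-\Psi(r)$ over an interval, with $r$ constant. These terms tend to zero by \eqref{defect}.
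\end{proof}

\subsubsection{Averaging}
\begin{lemma}\label{l:avg}
Let $\gamma>0$. Let $F(P,q)$, for $P\in\R^2$ and $q\in\R^m$, be a measurable function of $\mu(P+\cdot)$ and $q$. Assume that it is bounded and Lipschitz in $(P,q)$ with deterministic constants, and put $\bar F(q)=\EE F(0,q)$. Then for every compact set $\cK\subset C([0,T];\R^m)$,
\[
\sup_{q(\cdot)\in\cK}\ \sup_{\tau\le T}\Big|\int_0^\tau\big[F(\Pi(Nv,0),q(v))-\bar F(q(v))\big]dv\Big|\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
The set $\cK$ can be approximated uniformly by finitely many step functions, and the integral is Lipschitz in $\tau$. It is therefore enough to treat a constant $q$ and a fixed $\tau$. Let $\varsigma$ be the spectral measure of $F(\cdot,q)-\bar F(q)$. The second moment of the integral equals
\[
\int_{\R^2}\Big|\int_0^\tau e^{iv(\omega\ep^{-\alpha}+k\ep^{-\beta})}dv\Big|^2\varsigma(d\omega,dk).
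\]
The mean ergodic theorem gives $\varsigma(\GG^\perp)=0$. By the choice of $\GG$, we have $|\omega\ep^{-\alpha}+k\ep^{-\beta}|\to\infty$ for every $(\omega,k)\notin\GG^\perp$. The result follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:stab} and \ref{t:crit}]
We first show that for every $\Lambda$,
\begin{equation}\label{Delta}
\Delta_\ep:=\sup_{\tau\le T,\ 0\le s\le S,\ 0\le r\le\Lambda}\Big|\int_0^\tau[G(P_\ep(\tau',s),r)-\Psi(r)]\,d\tau'\Big|\to0\quad\text{in probability.}
\end{equation}
If $\gamma<2$, then $G=\Psi=0$. If $\gamma=2>\la$, then $P_\ep(\tau',s)=\Pi(Nv,\pm\ep^{2-\la}\varphi_\ep(\tau',s))$, with $v=\tau'$ when $\beta=2$ and $v=t_\ep(\tau',s)$ when $\alpha=2$. The second argument of $\Pi$ tends to zero uniformly by Lemma \ref{l:rigid}, and $dv=(1+O(\ep))d\tau'$. So \eqref{Delta} follows from Lemma \ref{l:avg}, applied on $[0,2T]$ to the constant paths $q=r$. At the critical point $P_\ep(\tau',s)=\Pi(N\tau',0)+(\varphi_\ep(\tau',s),0)$. By Lemma \ref{l:flow}, along any sequence $\ep\to0$ the paths $\varphi_\ep(\cdot,s)$, $0\le s\le S$, all lie in one compact set with probability arbitrarily close to one. We apply Lemma \ref{l:avg} to $F(P,(y,r))=G(P+(y,0),r)$.

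Along any sequence $\ep\to0$ the functions $w_\ep$ are tight in $C([0,2T]\times[0,S])$, by Lemmas \ref{l:rigid} and \ref{l:flow}. Take a compact set $\cK$ that contains $w_\ep$ with probability close to one, and let $\Lambda$ bound its elements. For every $\rho>0$ there is $\rho'>0$ such that
\[
\|a_\ep-\mathsf a[w_\ep]\|_\infty\le\rho\quad\text{whenever } w_\ep\in\cK,\ \ep\le\rho'\text{ and }\Delta_\ep\le\rho' .
\]
Indeed, a sequence of realizations violating this would have a subsequence along which $w_\ep$ converges, in contradiction with Lemmas \ref{l:int} and \ref{l:cont}. Therefore $a_\ep-\mathsf a[w_\ep]\to0$ in probability.

The map $\mathsf a$ is continuous and $\mathsf a[w_\ep]=\mathsf a[\varphi_\ep]$. Thus Lemma \ref{l:rigid} gives $a_\ep\to\bar a$ in Theorem \ref{t:stab}, and Lemma \ref{l:flow} gives $(\varphi_\ep,a_\ep)\to(\varphi,a)$ in Theorem \ref{t:crit}, because $T$ and $S$ are arbitrary. Finally,
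\[
\tilde a_\ep(\tau,w_\ep(\tau,s))=\cA_\ep(\tau,\varphi_\ep(\tau,s))=a_\ep(\tau,s).
\]
The limits of $w_\ep$ and $\varphi_\ep$ are increasing homeomorphisms in $s$, and inversion in $s$ is continuous at such functions. This gives the convergence of $\tilde a_\ep$ and $\cA_\ep$.
\end{proof}

\subsection{The stabilization criterion}
We prove Theorem \ref{t:iff}. Write $\Gamma(\theta)=\int e^{ik\theta}\widehat\Gamma(dk)$, so that $\kappa=\int k^2\,\widehat\Gamma(dk)$. If $\kappa=0$, then $\Gamma$ is constant, $\varphi(\tau,s)=s+\varphi(\tau,0)$ and $a=\bar a$. If $\Psi\equiv0$, then $a=f$. From now on $\kappa>0$. After a translation we may assume that the support of $f$ begins at $0$.

\emph{Part (i).} Fix $\tau>0$ and let $f^*(s)=\max_{[0,s]}|f|$, which is positive for $s>0$. For small $s$, the operator in \eqref{alim} has norm $O(s)$ on $C[0,s]$ up to range $\tau$, with a finite random constant. Hence
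\begin{equation}\label{edge}
\max_{[0,s]}|a(\tau,\cdot)|=(1+O(s))f^*(s),\qquad s\downarrow0 .
\end{equation}
In particular, the support of $\cA(\tau,\cdot)$ begins exactly at $\varphi(\tau,0)$. Suppose that $\cA(\tau,\cdot)$ is almost surely a translate of a fixed function. Then $g^*(\theta)=\max_{[0,\theta]}|\cA(\tau,\varphi(\tau,0)+\cdot)|$ is deterministic and nondecreasing. The left side of \eqref{edge} equals $g^*(w(s))$, where $w(s)=\varphi(\tau,s)-\varphi(\tau,0)$.

By \eqref{J} we can choose two realizations $w_1,w_2$ with $w_1'(0)>w_2'(0)$. For some $c\in(0,1)$ and all small $s$ we then have $w_1(cs)\ge w_2(s)$. By \eqref{edge}, $f^*(cs)\ge(1-Cs)f^*(s)$. Iteration gives
\[
f^*(c^js)\ge f^*(s)\prod_{i\ge0}(1-Cc^is)>0\qquad\text{for all }j,
\]
which contradicts $f(0)=0$.

\emph{Part (ii).} Suppose that $a$ is deterministic, and fix $s>0$. Then $Z(\tau)=-8\partial_\tau a(\tau,s)$ is deterministic. Let $H(v)=\int_0^v\Psi(v'/2)dv'$. We use $a=f+O(\tau)$ in \eqref{alim} and integrate by parts, and find that
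\[
Z(\tau)=\int_0^sH\big(\varphi(\tau,s)-\varphi(\tau,s')\big)f'(s')\,ds'+O(\tau),
\]
with a finite random constant. Since $2[\Gamma(0)-\Gamma(\theta)]\le\kappa\theta^2$, It\^o's isometry shows that $\varphi(\tau,s')-s'-W(\tau,s')$ is $O(\tau)$ in $L^2(\PP)$, uniformly in $s'$. As $H''$ is bounded, $\tau^{-1/2}[Z(\tau)-Z(0)]$ converges in distribution, as $\tau\to0$, to a centered Gaussian variable with variance
\[
\int\widehat\Gamma(dk)\,\Big|\int_0^s\Psi\Big(\frac{s-s'}2\Big)\big(1-e^{-ik(s-s')}\big)f'(s')\,ds'\Big|^2 .
\]
This variance must vanish. Take $k\ne0$ in the support of $\widehat\Gamma$. By continuity in $k$, the convolution on $[0,\infty)$ of $f'$ with the bounded function $\Psi(v/2)(1-e^{-ikv})$ vanishes at every $s$. Taking Laplace transforms, we conclude that $\Psi\equiv0$. \qed

\section{Summary}\label{s:sum}
We have described the wave front in weakly heterogeneous, time dependent layered media, for all correlation times and lengths between the scale of the pulse and the scale of propagation. If the medium is slower than the pulse in at least one variable, the rays stay parallel and the pulse stabilizes. This holds under the mixing condition \eqref{M1}, which is optimal, and under ergodicity alone when $\min(\alpha,\beta)\le1$. If the medium varies on the scale of the pulse in both variables, the rays converge to a Brownian flow and the front solves \eqref{alim}. Its shape is then random unless $\int\Phi_{tt}(r,r)dr=0$.

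\appendix
\section{Mixing estimates}\label{a:mix}
Consider two $\sigma$-algebras, a past and a future, with strong mixing coefficient at most $\mm$. Ibragimov's inequality \cite{Ibr} states that
\begin{equation}\label{ibr}
|\EE[UV]|\le4\|U\|_\infty\|V\|_\infty\,\mm
\end{equation}
if $U$ is measurable in the past, $V$ is measurable in the future, and $\EE V=0$. Now let $k(y)$, $|y|\le R$, be a centered $C^1$ random function, measurable in the future, with $|k|+|k'|\le C$. Let $U$ and $Y$ be measurable in the past, with $|Y|\le R$ where $U\ne0$. Then $Uk(Y)=Uk(-R)+\int_{-R}^RU1_{\{y<Y\}}k'(y)dy$, so \eqref{ibr} gives
\begin{equation}\label{cov}
|\EE[Uk(Y)]|\le C_R\|U\|_\infty\,\mm .
\end{equation}

To create a gap between past and future, let $K(x,x')$ and its derivative $\partial_1K$ in the first variable be continuous. Differentiating $\int_x^{x+M}K(x,x')dx'$ in $x$ gives the pathwise identity
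\begin{equation}\label{delay}
\int_{x_1}^{x_2}K(x,x)\,dx=\int_{x_1}^{x_2}\Big[K(x,x+M)+\int_0^M\partial_1K(x,x+r)\,dr\Big]dx+\mathcal E,
\end{equation}
where $|\mathcal E|\le2M\sup\{|K(x,x')|:x\in\{x_1,x_2\},\ x'\in\R\}$.

\section{Proof of Lemma \ref{l:rigid}}\label{a:rigid}
\subsection{The rays in the coordinates of the medium}
Define $(x,y)$ by $\Pi(x,y)=(t\ep^{-\alpha},z\ep^{-\beta})$. The rays solve $dy/dx=\eta g(x,y)$, where
\[
g=\mu\circ\Pi\ \text{ if }\alpha\le\beta,\qquad g=-\frac{\mu\circ\Pi}{1+\ep\,\mu\circ\Pi}\ \text{ if }\alpha>\beta .
\]
The field $g$ is stationary and bounded in $C^2$. It satisfies $\EE g=O(\ep)$ and $\EE g_y=\EE g_{yy}=0$. Let $Y(x,y)$ be the solution with $Y(0,y)=y$, and put $Q_\ell(x)=[Y(x,\ell)-Y(x,0)]/\ell$.

If $\alpha\le\beta$, the ray $s$ is $Y(\cdot,\ell_s)$ with $\ell_s=\ep^{2-\la}s$, and $w_\ep(\tau,s)=sQ_{\ell_s}(N\tau)$. If $\alpha>\beta$, we continue the ray $s$ backward to $t=0$. It is then $Y(\cdot,\ell_s)$ with $\ell_s=-\ep^{2-\la}s(1+O(\ep))$. At the time $t_\ep(\tau,0)$ it is at distance $\ep^\beta|\ell_s|Q_{\ell_s}$ behind the ray $0$, and it covers this distance at speed $1+O(\ep)$. In both cases
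\begin{equation}\label{wQ}
w_\ep(\tau,s)=(1+O(\ep))\,\ep^{\la-2}\,|Y(x_\tau,\ell_s)-Y(x_\tau,0)|,\qquad x_\tau=N\tau(1+O(\ep)),
\end{equation}
and $\ep^{2-\la}|\varphi_\ep(\tau,0)|=|Y(x_\tau,0)|$. Since $Y$ is increasing in $y$, a random $\ell_s$ can be bracketed by the deterministic values $-\ep^{2-\la}s(1\pm C\ep)$. Since $w_\ep$ is increasing in $s$, convergence for each $s$ implies uniform convergence. It is therefore enough to prove that, for every $T$ and every deterministic nonzero $\ell=\ell(\ep)\to0$,
\begin{equation}\label{goal}
\sup_{0\le x\le NT}\big(|Y(x,0)|+|Q_\ell(x)-1|\big)\to0\quad\text{in probability.}
\end{equation}

\subsection{Proof of \eqref{goal} for $\la\le1$}
We have $|Y(x,0)|+|\log Q_\ell(x)|\le C\eta N=C\ep^{1-\la}$, which settles the case $\la<1$. If $\la=1$, then $\eta N=1$, and $q(v)=Y(Nv,0)$ belongs to a fixed compact set of Lipschitz functions. Moreover,
\[
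q(\tau)=\int_0^\tau g(Nv,q(v))\,dv,\qquad\log Q_\ell(N\tau)=\int_0^\tau g_y(Nv,q(v))\,dv+O(\ell).
\]
As $g=\pm\mu\circ\Pi+O(\ep)$ in $C^1$, both integrals tend to zero uniformly by Lemma \ref{l:avg}.

\subsection{Proof of \eqref{goal} for $1<\la<2$}
Let $|\ell|\le1$ and $0<\rho\le1/2$. Let $\cF_x$ be generated by $g(x',y)$ for $x'\le x$ and $|y|\le4$, and write $\mm=\mm_4$. For a starting point $y\in[0,1]$ put
\[
Y_1=Y(x,y),\quad Y_2=Y(x,y+\ell),\quad X=Y_1-y,\quad Q=\frac{Y_2-Y_1}\ell,\quad V=X^2+(Q-1)^2 .
\]
Let $\sigma$ be the minimum of $NT$ and the first $x$ at which $V=\rho^2$. Up to $\sigma$ both rays stay in $[-3,3]$, so the stopped rays are adapted to $\cF_x$. By stationarity $\EE V(\sigma)$ does not depend on $y$, and we may average it over $y\in[0,1]$. By Markov's inequality, \eqref{goal} follows once we show that $\EE V(\sigma)\to0$.

Let $\tilde g=g-\EE g$, and define
\[
I_k(x,x')=\frac1\ell\int_{Y_1(x)}^{Y_2(x)}k(x',v)\,dv,\qquad K(x,x')=2X\,\tilde g(x',Y_1)+2(Q-1)\,I_{g_y}(x,x'),
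\]
where $X$, $Q$ and $Y_1$ are evaluated at $x$. Then $X'=\eta g(x,Y_1)$ and $Q'=\eta I_{g_y}(x,x)$. Before $\sigma$ this gives $V'=\eta K(x,x)+O(\eta\ep)$. Also,
\[
\partial_1I_{g_y}(x,x')=\eta\big[g(x,Y_2)\,I_{g_{yy}}(x,x')+I_{g_y}(x,x)\,g_y(x',Y_1)\big].
\]
Consequently $1_{\{x<\sigma\}}K(x,x+r)$ and $1_{\{x<\sigma\}}\eta^{-1}\partial_1K(x,x+r)$ are finite sums of terms of the two types
\[
U_y\,k(x+r,Y_1),\quad k\in\{\tilde g,g_y\},\qquad\text{and}\qquad U_y\,I_k(x,x+r),\quad k\in\{g_y,g_{yy}\}.
\]
Here $U_y$ is $\cF_x$-measurable, bounded by $C$, and zero unless $x<\sigma$.

By \eqref{cov}, a term of the first type has expectation $O(\mm(r))$. For the second type we use the average over $y$:
\[
\int_0^1U_y\,I_k(x,x+r)\,dy=\int_{-3}^3\tilde U_v\,k(x+r,v)\,dv,\qquad
\tilde U_v=\frac1{|\ell|}\int_0^1U_y\,1_{\{v\text{ between }Y_1\text{ and }Y_2\}}\,dy .
\]
Because $Y(x,\cdot)$ is an increasing bijection, the set of $y$ for which $v$ lies between $Y(x,y)$ and $Y(x,y+\ell)$ is an interval of length $|\ell|$. Hence $|\tilde U_v|\le C$. By \eqref{ibr}, the averaged expectation is again $O(\mm(r))$.

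We apply \eqref{delay} on $[0,\sigma]$, take expectations and average over $y$. The result is
\[
\EE V(\sigma)\le C\Big[\eta M+N\eta\,\mm(M)+N\eta^2\int_0^M\mm(r)\,dr+N\eta\ep\Big].
\]
Take $M=c/\eta$, and recall that $N=\eta^{-1-d}$ with $0<d<1$. By \eqref{M1}, $\mm(M)=o(\eta^d)$ and $\int_0^M\mm=o(\eta^{d-1})$. Also $N\eta\ep=\ep^{2-\la}\to0$. Thus $\limsup\EE V(\sigma)\le Cc$, and $c>0$ is arbitrary. \qed

\section{Proof of Lemma \ref{l:flow}}\label{a:flow}
Here $N=\ep^{-2}$. The field \eqref{nu} equals $\mu(\Pi(\xi,\delta\theta))$ if $\beta=2$, and $\mu(\Pi(\xi+\theta,-\delta\theta))$ if $\beta<2$. Fix $R$. For $r\ge2R+2$, the process $\xi\mapsto(\nu(\xi,\theta))_{|\theta|\le R+1}$ has mixing coefficient at most $\mm(r):=\mm_{R+1}(r-2R-2)$. We set $\mm(r)=1$ for smaller $r$, and let $\cF_\xi$ be the filtration of this process.

By \eqref{ibr}, the covariance $\EE[\nu(r,\theta)\nu(0,0)]$ and its first four derivatives in $\theta$ are $O(\mm(|r|))$ for $|\theta|\le R$. Letting $\ep\to0$ gives the same bounds for
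\[
\Phi^e(r,\theta)=\Phi(e_1(r+\theta),e_2r)=\Phi^e(-r,-\theta).
\]
Hence the integrals \eqref{Gam} converge, and $\Gamma$ is even and $C^4$. It is positive definite, being the limit as $L\to\infty$ of the covariance of $L^{-1/2}\int_0^L\mu(e_1(r+\theta),e_2r)dr$. Its spectral measure therefore has four moments, and its first four derivatives are bounded.

\subsection{Tightness of finitely many rays}
Fix $s_1,\dots,s_m\in(-R,R)$, and a smooth function $\chi$ that equals $1$ on $[-R,R]$ and is supported in $(-R-1,R+1)$. Let $\Theta(\xi)\in\R^m$ solve
\[
\Theta'=\ep\,\mathbf v(\xi,\Theta),\qquad\mathbf v_i(\xi,\Theta)=\chi(\Theta_i)\nu(\xi,\Theta_i),\qquad\Theta_i(0)=s_i .
\]
This process is bounded and adapted. It satisfies $\Theta_i(N\tau)=\varphi_\ep(\tau,s_i)$ until it leaves $[-R,R]^m$. Since $r\mm(r)\to0$, we can choose $M=M(\ep)\to\infty$ with $\ep M\to0$ and $\mm(M)/\ep\to0$.

For a smooth function $F$ on $\R^m$, apply \eqref{delay} to $K(\xi,\xi')=\mathbf v(\xi',\Theta(\xi))\cdot\nabla F(\Theta(\xi))$. We get
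\begin{equation}\label{test}
F(\Theta(\xi_2))-F(\Theta(\xi_1))=\ep\int_{\xi_1}^{\xi_2}K(\xi,\xi+M)\,d\xi+\ep^2\int_{\xi_1}^{\xi_2}\!\int_0^MH(\xi,r,\Theta(\xi))\,dr\,d\xi+O(\ep M),
\end{equation}
where $H(\xi,r,\cdot)=\mathbf v(\xi,\cdot)\cdot\nabla[\mathbf v(\xi+r,\cdot)\cdot\nabla F]$. Each term of $K$ and $H$ contains exactly one factor from the future. That factor is $\nu$ or $\nu_\theta$, evaluated at one coordinate $\Theta_i(\xi)$. By \eqref{cov}, for $\cF_\xi$-measurable $U$ with $|U|\le1$,
\begin{equation}\label{KH}
|\EE[UK(\xi,\xi+M)]|\le C\mm(M),\qquad|\EE[UH(\xi,r,\Theta(\xi))]|\le C\mm(r).
\end{equation}

Let $\sigma\le NT$ be a stopping time and let $\rho\le1$. We use \eqref{test} on $[\sigma,\sigma+N\rho]$ with $F=|\cdot-\Theta(\sigma)|^2$. The bounds \eqref{KH} remain valid for $U=1_{\{\sigma\le\xi<\sigma+N\rho\}}$, because $U\Theta(\sigma)$ is $\cF_\xi$-measurable. We use them for $r>r_o$, and use $|H|\le C$ for $r\le r_o$. This gives
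\[
\EE|\Theta(\sigma+N\rho)-\Theta(\sigma)|^2\le C\Big[\ep M+\frac{\mm(M)}\ep+\rho r_o+\int_{r_o}^\infty\mm\Big].
\]
The left side therefore tends to zero as $\ep,\rho\to0$, uniformly in $\sigma$. For bounded processes this is Aldous's criterion for tightness \cite{Ald}. The paths are continuous, so $\Theta(N\cdot)$ is tight in $C([0,T];\R^m)$.

\subsection{Identification of the limit}
Take a deterministic $F$ and $\xi_i=N\tau_i$ in \eqref{test}. Multiply by a bounded continuous functional of the path up to $\tau_1$, and take expectations. By \eqref{KH}, the term with $K$ tends to zero, and the lags $r>r_o$ contribute $O(\int_{r_o}^\infty\mm)$. For $r\le r_o$ and bounded $\theta$ we have, in $C^1$ with respect to $\theta$,
\[
\nu(N\tau+r,\theta)=\mu\big(\Pi(N\tau,0)+(e_1(r+\theta),e_2r)\big)+o(1).
\]
By tightness and Lemma \ref{l:avg}, we can replace $\int_0^{r_o}H\,dr$ by the limit of its expectation at frozen $\Theta$. We let $\ep\to0$ and then $r_o\to\infty$. Every limit law thus solves the martingale problem for the operator
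\[
\sum_{i,j}\chi_i\chi_j\int_0^\infty\Phi^e(r,\Theta_i-\Theta_j)\,dr\;\partial_i\partial_j+\sum_i\int_0^\infty\big[\chi_i^2\,\partial_\theta\Phi^e(r,0)+\chi_i\chi_i'\,\Phi^e(r,0)\big]dr\;\partial_i ,
\]
where $\chi_i=\chi(\Theta_i)$ and $\chi_i'=\chi'(\Theta_i)$. By the symmetry of $\Phi^e$, this operator equals
\[
\frac12\sum_{i,j}\chi_i\chi_j\Gamma(\Theta_i-\Theta_j)\,\partial_i\partial_j+\sum_i\Big[h\chi_i^2+\frac{\Gamma(0)}2\chi_i\chi_i'\Big]\partial_i .
\]
A martingale problem with a nonnegative definite $C_b^2$ diffusion matrix and a bounded Lipschitz drift is well posed \cite[Chapters 5--6]{SV}. On $[-R,R]^m$ the operator is the generator of $(\varphi(\cdot,s_i))_{i\le m}$, so the two laws agree up to the exit from this cube. The probability that $(\varphi(\cdot,s_i))_{i\le m}$ reaches the boundary of the cube by range $T$ tends to zero as $R\to\infty$. Hence $(\varphi_\ep(\cdot,s_i))_{i\le m}\to(\varphi(\cdot,s_i))_{i\le m}$ in distribution.

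Finally, let $(s_i)$ be a grid of a compact interval. By monotonicity, $\varphi_\ep$ differs from its piecewise linear interpolant in $s$ by at most $\max_i\sup_{\tau\le T}[\varphi_\ep(\tau,s_{i+1})-\varphi_\ep(\tau,s_i)]$. This converges in distribution to the same quantity for $\varphi$, which tends to zero with the mesh. The lemma follows. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{a:sharp}
\subsection{A medium with resonant layers}
Take increasing lengths $L_k\ge1$, summable weights $b_k\ge0$ and numbers $\delta_k\in(0,1]$. Let $\chi\ge0$ be smooth and supported in $(0,1)$, with $\int\chi=1$. For each $k$, independently, place intervals $[x_i,x_i+L_k]$ whose left ends form a Poisson process of intensity $b_k/L_k$. We call $k$ the index of these intervals. Give all the intervals independent phases $\vartheta_i$, uniform on $[0,2\pi]$.

An interval is called a \emph{layer} if it meets no other interval of equal or larger index. The layers are disjoint. With $k_i$ the index of the layer $i$, define
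\[
\tilde\mu(x,v)=\sum_{\text{layers}}\chi\Big(\frac{x-x_i}{L_{k_i}}\Big)\cos(v-\delta_{k_i}x+\vartheta_i).
\]
Set $\mu(t,z)=\tilde\mu(z,t)$ if $\alpha\le\beta$, and $\mu(t,z)=\tilde\mu(t,z)$ otherwise. Then $\mu(\Pi(x,y))=\tilde\mu(x,\delta x+y)$. This field is stationary, centered and bounded in $C^2$.

The probability that an interval of length at least $r/4$ meets $[0,r]$ is at most $5\sum_{L_k\ge r/4}b_k$. Outside this event, the field on $x\le0$ equals the one built from the intervals contained in $(-\infty,r/2)$. Likewise, the field on $x\ge r$ equals the one built from the intervals contained in $(r/2,\infty)$. These two families are independent, so
\begin{equation}\label{mixex}
\mm_R(r)\le15\sum_{L_k\ge r/4}b_k\qquad\text{for all }R .
\end{equation}
In particular, the ergodicity assumption holds.

We use the notation of appendix \ref{a:rigid}, and condition on the intervals. The functions $Y(\cdot,y)$ are constant between layers. Across a layer, or a part of one, the flow is
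\begin{equation}\label{Hi}
y\mapsto H_i(y+\vartheta_i)-\vartheta_i,\qquad H_i(y+2\pi)=H_i(y)+2\pi,\qquad|\log H_i'|\le C\eta L_{k_i},
\end{equation}
where $H_i$ does not depend on the phases.

\subsection{Proof of part (i)}
Here $0<d<1$. Choose $L_k\ge2L_{k-1}$ with $L_{k-1}=o(L_k^{1-d})$, and let $b_k=L_k^{-d}$. Then \eqref{mixex} gives $\mm_R(r)=O(r^{-d})$. Let $\ep_k$ be the value of $\ep$ for which $\eta=1/L_k$, and let $\delta_k=\ep_k^{\gamma-\la}$. From now on $\ep=\ep_k$, so that $N=L_k^{1+d}$. We call an interval \emph{thin} if its index is less than $k$, and \emph{thick} otherwise.

Fix $\tau_1\in(0,T)$. Let $E_0$ be the event that no thick interval meets $[0,3NT]$. Let $E_1$ be the event that exactly one does, and that it has index $k$ and lies in $[0,N\tau_1/2]$. This interval is then a layer. The number of thick intervals that meet $[0,3NT]$ is Poisson, with mean $\sum_{j\ge k}L_j^{-1-d}(L_j+3NT)\le C$. The mean number of intervals of index $k$ inside $[0,N\tau_1/2]$ tends to $\tau_1/2$. So $\PP(E_0)$ and $\PP(E_1)$ are bounded below as $k\to\infty$.

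\emph{Thin layers.} Let $\ell\to0$ be deterministic and nonzero. By \eqref{Hi}, a thin layer multiplies $Q_\ell$ by a factor $1+O(\eta L_{k_i})$. Given the phases of the earlier layers this factor has mean one, because the average over $\vartheta$ of $H_i(y_2+\vartheta)-H_i(y_1+\vartheta)$ is $y_2-y_1$. The successive products of these factors, over the thin layers that meet $[0,3NT]$, thus form a martingale of mean one. Its second moment is at most
\[
\exp\Big(C\eta^2\sum_iL_{k_i}^2\Big)\le\exp\big(C\eta^2NL_{k-1}\big)=\exp\big(CL_{k-1}L_k^{d-1}\big)\to1 .
\]
By Doob's inequality, the products tend to $1$ uniformly, in probability. A partly crossed thin layer contributes a factor $1+O(\eta L_{k-1})$, which also tends to $1$.

\emph{The thick layer.} On $E_1$, put $u=(x-x_i)/L_k$ inside the thick layer. Since $\delta=\delta_k$, the phase $\zeta=y+\vartheta_i$ solves $d\zeta/du=\pm\chi(u)\cos\zeta+O(\ep)$, where the error is $O(\ep)$ in $C^1$. Let $H$ be the time one map of the equation without the error. The layer multiplies $Q_\ell$ by $J+o(1)$, where $J=H'(Y(x_i,0)+\vartheta_i)$ does not depend on $\ell$. The argument of $H'$ is uniform modulo $2\pi$, and $H'=\exp(1)$ at one of the zeros of the cosine. Hence the event $E_1'=E_1\cap\{2\le J\le3\}$ has probability bounded below.

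Set $J=1$ on $E_0$. By \eqref{wQ} and the monotonicity argument that follows it, on $E_0\cup E_1'$ we have
\begin{equation}\label{wJ}
\sup_{\tau_1\le\tau\le T,\ 0\le s\le2S}|w_\ep(\tau,s)-Js|\to0\quad\text{in probability.}
\end{equation}
On the same event, up to a set of vanishing probability, $\sup_{\tau\le2T}w_\ep(\tau,2S)\le\Lambda$ for a constant $\Lambda$ that does not depend on $\tau_1$. Lemma \ref{l:int} gives $|a_\ep(\tau_1,\cdot)-f|\le C\tau_1$ on $[0,2S]$. Therefore
\[
\sup_{0\le\theta\le S}|\tilde a_\ep(\tau_1,\theta)-f(\theta/J)|\le C\tau_1+o(1)\qquad\text{on }E_0\cup E_1',
\]
where $o(1)$ tends to zero in probability. If $f(\cdot/J)=f$ on $[0,S]$ with $J>1$, then iteration gives $f\equiv f(0)=0$. So $\min_{2\le J\le3}\|f(\cdot/J)-f\|_{C[0,S]}>0$. For small $\tau_1$ the pulses on $E_0$ and on $E_1'$ thus stay a positive distance apart, and there is no deterministic limit.

\emph{The wave front $a_\ep$.} Let $\gamma=2$. We check first that \eqref{Delta} still holds. Write $G$ in the variables $(x,v)$ of $\tilde\mu$, and let
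\[
\Omega_L(x)=\sup_{v\in\R,\ 0\le r\le\Lambda}\Big|\frac1L\int_x^{x+L}G((x',v),r)\,dx'-\Psi(r)\Big| .
\]
The function $G$ is Lipschitz, periodic in $v$, and ergodic in $x$, so $\EE\Omega_L\to0$ as $L\to\infty$. Along a ray $dv/dx=O(\delta)$ and $dx=N(1+O(\ep))d\tau$. Hence, for each fixed $L$,
\[
\Delta_\ep\le\frac LN\sum_{0\le j\le2NT/L}\Omega_L(jL)+o(1),
\]
and \eqref{Delta} follows.

Suppose now that $a_\ep\to\bar a$ in probability. Along a subsequence we can choose realizations in $E_1'$ that satisfy the above bound by $\Lambda$, and for which $a_\ep\to\bar a$, $\Delta_\ep\to0$, the supremum in \eqref{wJ} tends to zero, and $J\to J_*\in[2,3]$. We apply Lemma \ref{l:int}, and Lemma \ref{l:cont} on $[\tau_1,T]$. They show that $\bar a$ also solves \eqref{alim} on that interval, with $\varphi$ replaced by $J_*s$. Subtracting \eqref{abar} gives
\[
\int_0^sk_*(s-s')\,\bar a(\tau_1,s')\,ds'=0\quad\text{for }0\le s\le S,\qquad k_*(v)=J_*\Psi(J_*v/2)-\Psi(v/2).
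\]
The kernel $k_*$ is $C^1$. It satisfies $k_*(0)\ne0$, because $|\Psi(0)|=\EE(\partial_x\tilde\mu)^2>0$. Differentiating in $s$ and using Gronwall's inequality, we get $\bar a(\tau_1,\cdot)=0$ on $[0,S]$. This is impossible, since the evolution \eqref{abar} is invertible on $C[0,S]$ and $f\not\equiv0$.

\subsection{Proof of part (ii)}
Take $L_k=2^k$, $\delta_k=1$ and $b_k=\mathfrak b(4L_k)-\mathfrak b(8L_k)$. Then \eqref{mixex} gives $\mm_R\le15\mathfrak b$. Moreover, $\sum_kb_kL_k\ge\sum_j2^{j-1}\mathfrak b(2^{j+2})=\infty$.

Given the intervals, $\varphi_\ep(1,0)=Y(N,0)$ is the sum of the increments $H_i(\zeta_i)-\zeta_i$ over the layers that meet $[0,N]$. The entry phases $\zeta_i$ are independent and uniform modulo $2\pi$, so the increments are independent. Fix $j$. A complete layer of index $k\le j$ contributes $\ep L_k\cos\zeta_i+O(\ep^2)$, with a constant that depends on $j$.

An interval of any index is a layer with probability at least $\exp(-2\sum_lb_l)$. By the ergodic theorem, the number of layers of index $k$ in $[0,N]$ is therefore asymptotic to $c_kNb_k/L_k$, with $c_k\ge c>0$. Recall that $N=\ep^{-2}$. By Lindeberg's theorem, the total contribution of the indices $k\le j$, centered by its conditional mean, converges to a Gaussian variable with variance $\sigma_j^2=\frac12\sum_{k\le j}c_kb_kL_k$. The other increments are conditionally independent of it. Hence, for every $\rho>0$,
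\[
\limsup_{\ep\to0}\PP\big(|\varphi_\ep(1,0)|\le\rho\big)\le\rho/\sigma_j .
\]
The right side tends to zero as $j\to\infty$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Ald} D. Aldous, \emph{Stopping times and tightness}, Ann. Probab., 6 (1978), pp. 335--340.
\bibitem{AFGN} D. G. Alfaro Vigo, J.-P. Fouque, J. Garnier, and A. Nachbin, \emph{Robustness of time reversal for waves in time-dependent random media}, Stochastic Process. Appl., 113 (2004).
\bibitem{Ber} H. Berbee, \emph{Convergence rates in the strong law for bounded mixing sequences}, Probab. Theory Related Fields, 74 (1987), pp. 255--270.
\bibitem{BGS} L. Borcea, J. Garnier, and K. S{\o}lna, \emph{Wave propagation and imaging in moving random media}, arXiv:1806.06217.
\bibitem{BS} L. Borcea and K. S{\o}lna, \emph{Pulse propagation in time dependent randomly layered media}, arXiv:1408.3749.
\bibitem{BPW} R. Burridge, G. Papanicolaou, and B. White, \emph{One-dimensional wave propagation in a highly discontinuous medium}, Wave Motion, 10 (1988), pp. 19--44.
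\bibitem{CCPS} R. Carminati, H. Chen, R. Pierrat, and B. Shapiro, \emph{Universal statistics of waves in a random time-varying medium}, arXiv:2104.00051.
\bibitem{CF} J.-F. Clouet and J.-P. Fouque, \emph{Spreading of a pulse travelling in random media}, Ann. Appl. Probab., 4 (1994), pp. 1083--1097.
\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math., 616 (2008), pp. 15--46.
\bibitem{DMR} P. Doukhan, P. Massart, and E. Rio, \emph{The functional central limit theorem for strongly mixing processes}, Ann. Inst. H. Poincar\'e Probab. Statist., 30 (1994), pp. 63--82.
\bibitem{FGPS} J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. S{\o}lna, \emph{Wave Propagation and Time Reversal in Randomly Layered Media}, Springer, 2007.
\bibitem{Gar} J. Garnier, \emph{Wave propagation in periodic and random time-dependent media}, Multiscale Model. Simul., 19 (2021), pp. 1190--1211.
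\bibitem{Ibr} I. A. Ibragimov, \emph{Some limit theorems for stationary processes}, Theory Probab. Appl., 7 (1962), pp. 349--382.
\bibitem{KP} H. Kesten and G. Papanicolaou, \emph{A limit theorem for turbulent diffusion}, Comm. Math. Phys., 65 (1979), pp. 97--128.
\bibitem{Kha} R. Z. Khasminskii, \emph{A limit theorem for the solutions of differential equations with random right-hand sides}, Theory Probab. Appl., 11 (1966), pp. 390--406.
\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{Kus} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.
\bibitem{ODA} R. F. O'Doherty and N. A. Anstey, \emph{Reflections on amplitudes}, Geophys. Prospecting, 19 (1971), pp. 430--458.
\bibitem{PK} G. Papanicolaou and W. Kohler, \emph{Asymptotic theory of mixing stochastic ordinary differential equations}, Comm. Pure Appl. Math., 27 (1974), pp. 641--668.
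\bibitem{Rio} E. Rio, \emph{A maximal inequality and dependent Marcinkiewicz--Zygmund strong laws}, Ann. Probab., 23 (1995), pp. 918--937.
\bibitem{SRCP} A. Selvestrel, J. Rocha, R. Carminati, and R. Pierrat, \emph{Multiple scattering theory in one dimensional space and time dependent disorder: Average field}, arXiv:2401.02196.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\end{thebibliography}
\end{document}
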